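\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Div}{Div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Gauss maps and secant varieties of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use Gauss maps to study the higher secant varieties $\sigma_r(X)$ of an $n$-dimensional projective toric variety $X$, with no assumption on its singularities. We prove the following.
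(1) In characteristic zero, Zak's bound for the secant variety and its higher analogue hold: if $\sigma_r(X)$ is not a cone, then $\dim\sigma_r(X)\geq (r+1)n/2+r-1$. For $r\geq2$, the only extremal varieties are $v_2(\PP^r)$ and $\PP^r\times\PP^r$.
(2) In characteristic zero, a bound on tangencies and the superadditivity of secant defects hold unless $\sigma_r(X)$ splits as a join.
(3) In any characteristic, $\dim\sigma_r(X)$ is given by a combinatorial formula for all but at most $n-1$ values of $r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field, and consider a projective variety $X\subset\PP^N$ of dimension $n$. The \emph{$r$-th secant variety} $\sigma_r(X)$ is the closure of the union of the linear spaces spanned by $r$ points of $X$. Its dimension is governed by the \emph{secant defects}
\[
\delta_1:=0,\qquad \delta_r:=\dim\sigma_{r-1}(X)+n+1-\dim\sigma_r(X)\quad(r\geq2).
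\]
For smooth $X$ in characteristic zero, F.~L.~Zak \cite{Zak} proved that $\dim\sigma_2(X)\geq 3n/2+1$ unless $\sigma_2(X)$ is linear, and he classified the extremal varieties, called Severi varieties. L.~Chiantini and C.~Ciliberto \cite{CC} extended both results to all $r$ under regularity assumptions. The bound fails for singular varieties, even when $\sigma_2(X)$ is not a cone. For example, the variety of $5\times5$ matrices of rank at most two has $n=15$ and $\dim\sigma_2(X)=23$.

We show that this part of Zak's theory holds for toric varieties with arbitrary singularities. Let $M$ be a free abelian group of rank $n$, and let $A\subset M$ be a set of $N+1$ elements whose differences generate $M$. We write $X_A\subset\PP^N$ for the toric variety parametrized by the characters in $A$. It need not be normal or linearly normal.

K.~Furukawa and A.~Ito determined the Gauss map \cite{FI1} and the dual defect \cite{FI2} of $X_A$ in terms of $A$. Less is known about $\sigma_r(X_A)$. D.~Cox and J.~Sidman \cite{CS} treated $r=2$ for smooth polytopes, and J.~Draisma \cite{Dr} gave a tropical lower bound for the dimension. F.~Mohammadi, J.~Sidman and L.~Theran \cite{MST} compared the algebraic matroid of a secant variety with a matroid union.

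Our main result is the following. Throughout, a linear space is regarded as a cone.

\begin{thm}\label{thm:main}
Assume $\chara\kk=0$ and let $r\geq2$. If $\sigma_r(X_A)$ is not a cone, then
\[
\dim\sigma_r(X_A)\geq\frac{r+1}{2}\,n+r-1 .
\]
Equality holds if and only if $X_A$ is projectively equivalent to the Veronese variety $v_2(\PP^r)$ or to the Segre variety $\PP^r\times\PP^r$.
\end{thm}

If $\sigma_r(X_A)\neq\PP^N$ is a cone, then it is a cone over $\sigma_r(X_B)$ for a subset $B\subset A$ to which the theorem applies (Lemma~\ref{lem:vertex}). Hence the theorem gives information on every secant variety of every $X_A$.

Theorem~\ref{thm:main} comes from a result on the Gauss map of $\sigma_r(X_A)$, that is, the map sending a smooth point to its embedded tangent space. We call $\sigma_r(X_A)$ \emph{decomposable} if there is a partition $A=A'\sqcup A''$ into non-empty sets such that $\sigma_r(X_A)$ is the join of $\sigma_r(X_{A'})$ and $\sigma_r(X_{A''})$, placed in the two corresponding coordinate subspaces. For general $x_1,\dots,x_r\in X_A$, the \emph{tangential contact locus} is the closure of the set of smooth points of $X_A$ whose tangent space lies in the span of the tangent spaces at $x_1,\dots,x_r$ (see \cite{CC}). Let $t_r$ be its dimension at $x_1$.

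\begin{thm}\label{thm:gauss}
Assume $\chara\kk=0$ and $n\geq1$. If $\sigma_r(X_A)$ is not decomposable, then the following hold.
\begin{enumerate}
\item The image of the Gauss map of $\sigma_r(X_A)$ has dimension $r(n-t_r)\geq n$. In particular, $t_r\leq(r-1)n/r$.
\item $\delta_{i+j-1}\geq\delta_i+\delta_j$ for all $i,j\geq1$ with $i+j-1\leq r$.
\item $\delta_j\leq(j-1)n/r$ for $1\leq j\leq r$.
\end{enumerate}
\end{thm}

For $r=1$, part (1) says that a toric variety with degenerate Gauss map is a join, as proved in \cite[Corollary~1.3]{FI1}. Part (2) is the superadditivity considered in \cite[Ch.~V]{Zak}. It does not hold for arbitrary varieties (see \cite{Fa}).

Next we describe the dimensions in terms of $A$. For $B\subset A$, let $\rho(B)$ be the largest number of affinely independent elements of $B$. For real $\lambda\geq0$, set
\[
h_A(\lambda):=\min_{B\subset A}\bigl(\#(A\setminus B)+\lambda\,\rho(B)\bigr).
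\]
This function is concave and piecewise linear, and we call a point where its slope changes a \emph{break point}. By the matroid union theorem (see \cite{Ox}), $h_A(r)$ is the largest size of a union of $r$ affinely independent subsets of $A$.

\begin{thm}\label{thm:formula}
Set $s_r:=\dim\sigma_r(X_A)+1$ for $r\geq1$, and assume $n\geq1$.
\begin{enumerate}
\item In any characteristic, $s_r=h_A(r)$ for all but at most $n-1$ values of $r$. Each exceptional $r$ is at distance less than $n$ from a break point of $h_A$, and satisfies
\[
0<h_A(r)-s_r\leq\binom{\lfloor n/2\rfloor+1}{2}.
\]
\item In characteristic zero, $h_A\bigl((r+1)/2\bigr)\leq s_r\leq h_A(r)$ for every $r$.
\end{enumerate}
\end{thm}

Part (2) follows from Theorem~\ref{thm:main} and does not involve $n$. Part (1) rests on the stationarity argument of B.~\AA dlandsvik \cite{Ad}. A.~Taveira Blomenhofer and A.~Casarotti \cite{TC} used that argument to obtain nearly optimal ranges of non-defectivity for invariant varieties in irreducible representations, and (1) is a toric counterpart of their theorem. Away from the break points we also describe the general fiber of the Gauss map of $\sigma_r(X_A)$ (Corollary~\ref{cor:fiber}).

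\begin{ex}\label{ex:veronese}
Let $A$ be the set of lattice points of twice the standard $n$-simplex, so that $X_A=v_2(\PP^n)$. Then $\sigma_r(X_A)$ consists of the symmetric matrices of rank at most $r$, and
\[
h_A(\lambda)=\min\Bigl\{(n+1)\lambda,\ \binom{n+2}{2}\Bigr\},\qquad
s_r=(n+1)r-\binom r2\quad(r\leq n+1).
\]
The exceptional values are $r=2,\dots,n$, and the largest error is $\binom{\lfloor n/2\rfloor+1}{2}$. Thus the number $n-1$ and the error bound in Theorem~\ref{thm:formula} are optimal. Since $\delta_j=t_j=j-1$ for $j\leq n$, all the inequalities of Theorem~\ref{thm:gauss} are equalities for $r=n$.
\end{ex}

We do not obtain a formula for every $r$. The values near the break points remain open, and they include the conjectural classification of defective Segre varieties \cite{AOP}. We also do not know whether Theorem~\ref{thm:main} holds in positive characteristic.

Section~\ref{sec:prelim} fixes notation and expresses the Gauss map of $\sigma_r(X_A)$ by linear algebra. In Section~\ref{sec:gauss}, we construct a family of subspaces of the tangent space of the contact locus and prove Theorem~\ref{thm:gauss}. Section~\ref{sec:extremal} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:formula} that of Theorem~\ref{thm:formula}.

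\section{Preliminaries on secant varieties of toric varieties}\label{sec:prelim}

We regard $V:=\kk^A$ as an algebra under coordinatewise multiplication, with unit $\one$. Let $T$ be the torus with character group $\Z\oplus M$. The characters $(1,u)$ for $u\in A$ generate this group, so they embed $T$ as a subgroup of $V^\times$. Its closure $\hat X_A$ is the affine cone over $X_A$. The Lie algebra of $T$ is the $(n+1)$-dimensional space $W\subset V$ of affine functions on $A$, and the tangent space of $\hat X_A$ at $x\in T$ is $xW$.

For $B\subset A$, let $\hat X_B\subset\kk^B$ be the closure of the projection of $\hat X_A$. It has dimension $\rho(B)$. Let $S_r(B)$ be the closure of the sum of $r$ copies of $\hat X_B$, with $S_0(B)=\{0\}$, and put $s_r(B):=\dim S_r(B)$. We omit $B$ when $B=A$. Then $S_r$ is the affine cone over $\sigma_r(X_A)$, and $\sigma_r(X_A)$ is decomposable if and only if $S_r=S_r(A')\times S_r(A'')$ for a non-trivial partition of $A$.

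\begin{lem}\label{lem:vertex}
In any characteristic, there is a subset $B\subset A$ such that
\[
\{v\in V\mid S_r+v=S_r\}=\kk^{A\setminus B}.
\]
We have $S_j=\kk^{A\setminus B}\times S_j(B)$ for all $j\geq r$. If $r\geq1$ and $B\neq\emptyset$, then $\sigma_r(X_B)$ is not a cone.
\end{lem}

\begin{proof}
The left-hand side is an additive group which is stable under $T$, and $T$ contains the scalars. Hence it is a $T$-stable linear subspace. Since the characters $(1,u)$ are distinct, it is a coordinate subspace. This subspace also stabilizes $S_j$ for $j\geq r$, which gives the product decomposition. No non-zero translation preserves $S_r(B)$, which is the last assertion.
\end{proof}

\emph{From here to the end of Section~\ref{sec:extremal}, we assume $\chara\kk=0$.}
Fix $r\geq1$. Let $K$ be the function field of $T^r$, and let $x_1,\dots,x_r\in V_K:=V\otimes K$ be the components of its generic point. Permutations of the $x_i$ act on $K$ as automorphisms. By Terracini's lemma, the tangent space of $S_r$ at $x_1+\dots+x_r$ is
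\[
L:=x_1W_K+\dots+x_rW_K .
\]

For $f\in W_K$, let $\partial_{i,f}$ be the $\kk$-derivation of $K$ such that
\[
\partial_{i,f}\,x_i=fx_i,\qquad \partial_{i,f}\,x_j=0\quad(j\neq i),
\]
where derivations act on $V_K$ coordinatewise. It depends $K$-linearly on $f$, and every $\kk$-derivation of $K$ is uniquely of the form $\sum_i\partial_{i,f_i}$. Derivations preserve $W_K$, and
\begin{equation}\label{eq:bracket}
[\partial_{i,f},\partial_{i,g}]=\partial_{i,h}\qquad\text{with}\qquad h=\partial_{i,f}\,g-\partial_{i,g}\,f .
\end{equation}
Recall that a derivation preserves a subspace of $V_K$ if and only if it kills the ratios of the Pl\"ucker coordinates of that subspace. Set
\[
C_i:=\{f\in W_K\mid x_ifW_K\subset L\}.
\]
This is a subspace of $W_K$ containing $\one$.

\begin{lem}\label{lem:C}
\begin{enumerate}
\item[(a)] The derivation $\sum_i\partial_{i,f_i}$ preserves $L$ if and only if $f_i\in C_i$ for all $i$.
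\item[(b)] The affine cone over the tangential contact locus is smooth at $x_i$, with tangent space $x_iC_i$. Thus $\dim C_i=t_r+1$. The image of the Gauss map of $\sigma_r(X_A)$ has dimension $r(n-t_r)$.
\item[(c)] If $\sum_ix_ig_i=0$ with $g_i\in W_K$, then $g_i\in C_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The vectors $x_iw$ with $w\in W$ span $L$, and the derivation in (a) sends $x_iw$ to $x_if_iw$. This proves (a).

Near $x_i$, the cone over the contact locus is the fiber of the map $x_i\mapsto L$, the other points being fixed. By (a), the kernel of the differential of this map is $x_iC_i$. Likewise, the map $(x_1,\dots,x_r)\mapsto L$ has rank $\sum_i\dim W_K/C_i$. Hence (b) follows from generic smoothness.

For (c), apply $\partial_{i,f}$ to the relation. This gives $x_ifg_i=-\sum_jx_j\,\partial_{i,f}\,g_j\in L$ for every $f\in W_K$.
\end{proof}

\begin{lem}\label{lem:stab}
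If $\sigma_r(X_A)$ is not decomposable, then $C_1\cap\dots\cap C_r=K\one$.
\end{lem}

\begin{proof}
An element $f$ of the intersection satisfies $fL\subset L$. Suppose that $f$ is not a constant function on $A$. Then the indicator function of some proper non-empty subset $A'\subset A$ is a polynomial in $f$, so it also preserves $L$. Hence $L$ is the direct sum of its projections to $K^{A'}$ and $K^{A''}$, where $A''=A\setminus A'$. By Terracini's lemma, this means $s_r=s_r(A')+s_r(A'')$. Therefore the inclusion $S_r\subset S_r(A')\times S_r(A'')$ is an equality.
\end{proof}

\section{Structure of Gauss maps of secant varieties}\label{sec:gauss}

In this section we assume that $n\geq1$ and that $\sigma_r(X_A)$ is not decomposable. In particular, $L\neq V_K$.

For $f\in C_1$, every element of $x_1fW_K$ is a combination of tangent vectors at $x_1,\dots,x_r$. We sort the elements $f$ according to which points are needed in these combinations. Put $I:=\{2,\dots,r\}$, and for $J\subset I$ define
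\begin{align*}
E_J&:=x_1W_K+\sum_{j\in J}x_jW_K+\sum_{i\in I\setminus J}x_iC_i,\\
D_J&:=\{f\in W_K\mid x_1fW_K\subset E_J\},\\
R_J&:=\Bigl\{f\in W_K\Bigm| x_1f\in\sum_{j\in J}x_jW_K\Bigr\}.
\end{align*}
These spaces increase with $J$. We have $\one\in D_\emptyset$ and $D_I=C_1$. By symmetry, $c_j:=\dim D_J-1$ depends only on $j=\#J$. By Terracini's lemma, $\dim R_J=\delta_{j+1}$.

\begin{lem}\label{lem:lattice}
\begin{enumerate}
\item[(a)] $D_J\cap D_{J'}=D_{J\cap J'}$ for all $J,J'\subset I$. The sequence $c_0,\dots,c_{r-1}$ is convex.
\item[(b)] $R_J\subset D_J$ and $\one\notin R_J$. In particular, $\delta_{j+1}\leq c_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:C}(c), we have
\[
L\Big/\sum_{i=1}^rx_iC_i\ \simeq\ \bigoplus_{i=1}^rW_K/C_i ,
\]
and $E_J$ is the preimage of the summands indexed by $J\cup\{1\}$. Hence $E_J\cap E_{J'}=E_{J\cap J'}$, which gives the first assertion. Now choose $J$ and $J'$ of size $j$ with $\#(J\cup J')=j+1$. Since $D_J+D_{J'}\subset D_{J\cup J'}$, we get $2c_j\leq c_{j-1}+c_{j+1}$.

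(b) Suppose $x_1f=\sum_{j\in J}x_jg_j$ with $f,g_j\in W_K$. Applying $\partial_{1,w}$ for $w\in W_K$ gives
\[
x_1fw=-x_1\,\partial_{1,w}f+\sum_{j\in J}x_j\,\partial_{1,w}\,g_j\in E_J .
\]
Thus $f\in D_J$. The space $\sum_{j\in J}x_jW_K$ is a proper subspace of $V_K$ defined over $\kk(x_2,\dots,x_r)$, and the coordinates of $x_1$ are linearly independent over this field. Hence this space does not contain $x_1$.
\end{proof}

Lemma~\ref{lem:lattice} has an analogue for any variety. The next proposition is where the torus is essential. The idea is that a subvariety of a torus with constant logarithmic tangent space is a translate of a subtorus, and that subtori cannot move. The corresponding fact for abelian varieties underlies the study of their Gauss maps in \cite[\S4]{GH}.

\begin{prop}\label{prop:key}
We have $D_\emptyset=K\one$, that is, $c_0=0$.
\end{prop}

\begin{proof}
We abbreviate $\partial_{1,f}$ to $\partial_f$. The derivations which preserve $L$ are closed under brackets. Hence Lemma~\ref{lem:C}(a) and \eqref{eq:bracket} give
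\begin{equation}\label{eq:involutive}
\partial_fg-\partial_gf\in C_1\qquad(f,g\in C_1).
\end{equation}
We may therefore define a $K$-subspace of $C_1$ by
\[
P:=\{f\in C_1\mid \partial_fC_1\subset C_1\}
 =\{f\in C_1\mid \partial_gf\in C_1\text{ for all }g\in C_1\}.
\]

\begin{claim}\label{claim:1}
$D_\emptyset\subset P$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:1}]
Let $f\in D_\emptyset$ and $g\in W$. For $w\in W$, write $x_1fw=\sum_jx_jg_j$ with $g_1\in W_K$ and $g_j\in C_j$ for $j\geq2$. For $i\geq2$, applying $\partial_{i,g}$ gives
\[
x_1(\partial_{i,g}f)\,w=x_ig\,g_i+\sum_jx_j\,\partial_{i,g}\,g_j .
\]
The right-hand side lies in $L$ because $g_i\in C_i$. Hence $\partial_{i,g}f\in C_1$ for $i\geq2$.

Next put $\theta:=\sum_{i=1}^r\partial_{i,g}$, and define an additive operator on $V_K$ by $\nabla v:=\theta v-gv$. We have $\nabla(x_iv)=x_i\,\theta v$ for all $i$ and all $v\in V_K$. It follows that $\nabla L\subset L$, and that
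\[
x_1(\theta f)\,w=\nabla(x_1fw)\in L\qquad(w\in W).
\]
Thus $\theta f\in C_1$, and so $\partial_gf=\theta f-\sum_{i\geq2}\partial_{i,g}f\in C_1$. By $K$-linearity in $g$, this holds for all $g\in W_K$. In particular, $f\in P$.
\end{proof}

\begin{claim}\label{claim:2}
There is a subspace $W'\subset W$ such that $P=W'_K$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:2}]
We first show that
\begin{equation}\label{eq:geodesic}
\partial_fP\subset P\qquad(f\in P).
\end{equation}
Let $f,f'\in P$. Then $\partial_ff'\in C_1$. For $g\in C_1$, \eqref{eq:bracket} and \eqref{eq:involutive} give
\[
\partial_g(\partial_ff')=\partial_f(\partial_gf')+\partial_hf'
\]
for some $h\in C_1$. Since $f'\in P$, both $\partial_gf'$ and $\partial_hf'$ lie in $C_1$. Since $f\in P$, so does $\partial_f(\partial_gf')$. Hence $\partial_ff'\in P$.

Let $K_0\subset K$ be the field generated over $\kk(x_2,\dots,x_r)$ by the ratios of the Pl\"ucker coordinates of $L$ and of $C_1$. By Lemma~\ref{lem:C}(a) and the definition of $P$, the $K_0$-derivations of $K$ are exactly the $\partial_f$ with $f\in P$. Let $\bar K_0$ be the algebraic closure of $K_0$ in an algebraic closure $\bar K$ of $K$. Let $Z\subset T_{\bar K_0}$ be the subvariety with generic point $x_1$. Since the characteristic is zero,
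\[
\dim Z=\operatorname{tr.deg}_{K_0}K=\dim P .
\]

By \eqref{eq:geodesic}, every $K_0$-derivation kills the ratios of the Pl\"ucker coordinates of $P$. These ratios are therefore algebraic over $K_0$, and $P$ has a basis with coordinates in $K\cap\bar K_0$. For a member $f$ of this basis, $\partial_f$ extends to a $\bar K_0$-derivation of the function field of $Z$ which sends $x_1$ to $fx_1$. In other words, the invariant vector field on $T_{\bar K_0}$ defined by $f$ is tangent to $Z$.

Hence the Lie algebra of the stabilizer of $Z$ in $T_{\bar K_0}$ contains a basis of $P$. The stabilizer is smooth and has dimension at most $\dim Z=\dim P$, so this basis spans its Lie algebra. Every subgroup of a torus is defined by characters. Therefore $P$ is defined over $\kk$.
\end{proof}

By Claim~\ref{claim:2}, we have $W'\subset C_1$. Permuting $x_1,\dots,x_r$, we get $W'\subset C_i$ for all $i$. Lemma~\ref{lem:stab} now gives $P=K\one$, and the proposition follows from Claim~\ref{claim:1}.
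\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
By Lemma~\ref{lem:stab}, the natural map
\begin{equation}\label{eq:inject}
W_K/K\one\longrightarrow\bigoplus_{i=1}^rW_K/C_i
\end{equation}
is injective. Together with Lemma~\ref{lem:C}(b), this proves (1).

For (2), choose disjoint $J,J'\subset I$ of sizes $i-1$ and $j-1$. By Lemma~\ref{lem:lattice} and Proposition~\ref{prop:key},
\[
R_J\cap R_{J'}\subset D_J\cap D_{J'}=K\one .
\]
Since $\one\notin R_J$, the intersection is zero. Hence $R_J\oplus R_{J'}\subset R_{J\cup J'}$, which is (2).

Part (3) is trivial for $r=1$. For $r\geq2$, the sequence $c_j$ is convex, with $c_0=0$ and $c_{r-1}=t_r$. Therefore
\begin{equation}\label{eq:chain}
\delta_j\leq c_{j-1}\leq\frac{j-1}{r-1}\,t_r\leq\frac{(j-1)n}{r}\qquad(1\leq j\leq r).\qedhere
\end{equation}
\end{proof}

\section{Secant varieties of minimal dimension}\label{sec:extremal}

\subsection{The bound}
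Let $r\geq2$ and assume that $\sigma_r(X_A)$ is not a cone. If it is not decomposable, Theorem~\ref{thm:gauss}(3) gives
\begin{equation}\label{eq:bound}
s_r=\sum_{j=1}^r(n+1-\delta_j)\geq r(n+1)-\frac{(r-1)n}{2}=\frac{r+1}{2}\,n+r .
\end{equation}

In general, write $S_r=S_r(A_1)\times\dots\times S_r(A_l)$ for a partition $A=A_1\sqcup\dots\sqcup A_l$ with $l$ maximal. No $A_i$ is a single point, since $\sigma_r(X_A)$ is not a cone. Thus $n_i:=\rho(A_i)-1\geq1$, and \eqref{eq:bound} applies to each $A_i$ in the affine lattice which it spans. Since $\sum_i(n_i+1)\geq n+1$, we obtain
\begin{equation}\label{eq:blocks}
s_r\geq\sum_{i=1}^l\Bigl(\frac{r+1}{2}\,n_i+r\Bigr)\geq\frac{r+1}{2}\,n+r+\frac{(l-1)(r-1)}{2}.
\end{equation}
This proves the inequality in Theorem~\ref{thm:main}.

\subsection{Quadrics and graphs}
Now assume in addition that $s_r=(r+1)n/2+r$. Then $l=1$ in \eqref{eq:blocks}, and all the inequalities in \eqref{eq:chain} are equalities. Hence $m:=n/r$ is a positive integer, and
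\begin{equation}\label{eq:equal}
\delta_2=c_1=m,\qquad t_r=(r-1)m .
\end{equation}

We use two classical facts in characteristic zero. First, the closure of a general fiber of a Gauss map is a linear space (\cite[(2.10)]{GH}, \cite[I.2.3]{Zak}). Second, a general secant line of a non-degenerate variety of codimension at least two meets the variety in only two points (the trisecant lemma, see \cite[Ch.~1]{Ru}). As in Zak's treatment of Severi varieties, the first step is to find a quadric through two general points.

We work over $\bar K$. Put $L_2:=x_1W_K+x_2W_K$. The space
\[
\{f\in W_K\mid x_1fW_K\subset L_2\}
\]
is contained in $D_{\{2\}}$. It contains $K\one\oplus R_{\{2\}}$, by Lemma~\ref{lem:C}(c) applied with $r=2$. By \eqref{eq:equal}, it is therefore equal to $D_{\{2\}}$. Thus Lemma~\ref{lem:C}(b) with $r=2$ shows that the tangential contact locus of $x_1,x_2$ is smooth of dimension $m$ at these two points. Let $\Gamma_i\subset X_A$ be its irreducible component through $x_i$. The affine cone $\hat\Gamma_1$ has tangent space $x_1D_{\{2\}}$ at $x_1$.

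\begin{lem}\label{lem:quadric}
The variety $\Gamma_1$ is a linear space, or an irreducible quadric hypersurface in its linear span.
\end{lem}

\begin{proof}
Let $U\subset V_{\bar K}$ be the affine cone over the closure of the fiber of the Gauss map of $\sigma_2(X_A)$ through $x_1+x_2$. It is a linear space. The sum map $T^2\to S_2$ is smooth at $(x_1,x_2)$, of relative dimension $\delta_2=m$. Near this point, the preimage of $U$ is $\hat\Gamma_1\times\hat\Gamma_2$. Hence $U$ is the closure of $\hat\Gamma_1+\hat\Gamma_2$, and
\[
\dim U=2(m+1)-m=m+2 .
\]
So $\Gamma_1\cup\Gamma_2$ is a hypersurface in the projectivization of $U$, and it is smooth at $x_1$ and $x_2$.

Since $\sigma_2(X_A)\neq\PP^N$, the variety $X_A$ has codimension at least two. By the trisecant lemma, the line through $x_1$ and $x_2$ meets $\Gamma_1\cup\Gamma_2$ only in these points. It is not tangent to $X_A$ at either of them. Hence $\Gamma_1\cup\Gamma_2$ has degree two.
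\end{proof}

In particular, $\Gamma_1$ is normal. Each character of $T$ restricts to a non-zero homogeneous rational function on $\hat\Gamma_1$. Taking its divisor, we get a homomorphism
\[
\Delta:\Z\oplus M\longrightarrow\Div(\Gamma_1)
\]
to the group of Weil divisors.

\begin{lem}\label{lem:div}
The homomorphism $\Delta$ is injective.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lattice}(a) and Proposition~\ref{prop:key}, the subspaces $D_{\{j\}}/K\one$ for $j\in I$ are linearly independent. By \eqref{eq:equal}, they span $C_1/K\one$. Moreover, both sides of \eqref{eq:inject} have dimension $n$. So that map is bijective, and $C_1+C_2=W_K$.

Suppose $\Delta(\chi)=0$. Then $\chi$ has degree zero and is constant on $\hat\Gamma_1$. Hence the linear form $d\chi$ on $W_K$ vanishes on $D_{\{2\}}$. This form is defined over $\kk$, so it is invariant under permutations of the $x_i$. It therefore vanishes on each $D_{\{j\}}$, hence on $C_1$, and hence on $C_2$. Thus $d\chi=0$, and $\chi$ is trivial.
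\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to treat the case of equality. For $u\in A$, the divisor $\Delta_u:=\Delta(1,u)$ is the section of $\Gamma_1$ by a coordinate hyperplane. By Lemma~\ref{lem:div}, the divisors $\Delta_u$ satisfy the same linear relations as the vectors $(1,u)$. These relations determine $X_A$. In particular, the $\Delta_u$ are distinct.

The set $A$ has no non-trivial partition $A'\sqcup A''$ such that the $\Delta_u$ with $u\in A'$ share no prime component with those with $u\in A''$. Indeed, such a partition gives $\rho(A)=\rho(A')+\rho(A'')$. Then $\hat X_A=\hat X_{A'}\times\hat X_{A''}$, and $\sigma_r(X_A)$ is decomposable.

If some $\Delta_u$ were a prime divisor, it would occur in no other $\Delta_v$, because these divisors are distinct and have the same degree. This has just been excluded. Hence $\Gamma_1$ is a quadric of rank at least three, and each $\Delta_u$ is a sum of two linear spaces, possibly equal. So each $\Delta_u$ is a quadric of rank at most two.

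A hyperplane which does not contain the singular locus of a quadric cuts it in a quadric of the same rank. Thus the singular locus of $\Gamma_1$ lies in every coordinate hyperplane, and so it is empty. A hyperplane section of a smooth $m$-dimensional quadric has rank at least $m$. Therefore $m\leq2$.

Let $G$ be the graph whose vertices are the prime components of the $\Delta_u$ and whose edges are the $\Delta_u$. It may have loops, but it has no multiple edges. It is connected by the second paragraph. Let $v$ be its number of vertices. Then $n+1$ is the rank of its incidence matrix, which is $v-1$ if $G$ is bipartite and $v$ otherwise. On the other hand, $S_r\neq V$ gives
\begin{equation}\label{eq:edges}
\#A\geq s_r+1=\frac{(r+1)(n+2)}{2}.
\end{equation}

Suppose $m=2$. Then $n=2r$ and $\Gamma_1\simeq\PP^1\times\PP^1$. Each $\Delta_u$ consists of one line from each ruling, so $G$ is bipartite and $v=2r+2$. By \eqref{eq:edges}, it has at least $(r+1)^2$ edges. Hence it is the complete bipartite graph with $r+1$ vertices on each side, and $X_A$ is the Segre variety $\PP^r\times\PP^r$.

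Suppose $m=1$. Then $n=r$, and $G$ has at least $\binom{r+2}{2}$ edges. A bipartite graph on $r+2$ vertices has at most $(r+2)^2/4<\binom{r+2}{2}$ edges. So $G$ is not bipartite, and $v=r+1$. Hence $G$ is the complete graph with all loops, and $X_A=v_2(\PP^r)$.

Conversely, for these two varieties $\sigma_r(X_A)$ is the hypersurface defined by the determinant of a generic, respectively symmetric, matrix of size $r+1$. It is not a cone, and it has the stated dimension.
\end{proof}

\section{Dimensions in arbitrary characteristic}\label{sec:formula}

In this section $\chara\kk$ is arbitrary unless stated otherwise. For $B\subset A$, we have
\begin{equation}\label{eq:upper}
S_r\subset\kk^{A\setminus B}\times S_r(B),\qquad s_r(B)\leq r\rho(B).
\end{equation}
Hence $s_r\leq h_A(r)$. Put $a_r:=s_r-s_{r-1}$, so that $a_1=n+1$. The following lemma is \AA dlandsvik's argument \cite{Ad} combined with Lemma~\ref{lem:vertex}. We give a proof which does not use tangent spaces.

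\begin{lem}\label{lem:stationary}
We have $a_{r+1}\leq a_r$ for $r\geq1$. If $a_{r+1}=a_r$, then there is a subset $B\subset A$ such that
\[
s_j=\#(A\setminus B)+j\rho(B)\qquad\text{for }j=r-1,\ r,\ r+1 .
\]
\end{lem}

\begin{proof}
Take independent generic points $x,y_1,\dots,y_r$ of $\hat X_A$ over $\kk$. Put $z:=\sum_jy_j$ and $z_i:=z-y_i$. The set
\[
\{x'\in\hat X_A\mid x+z-x'\in S_r\}
\]
is the geometric generic fiber of the sum map $\hat X_A\times S_r\to S_{r+1}$, and $x$ is a generic point of it. So it has a unique irreducible component $\Phi$ through $x$, and $\dim\Phi=n+1-a_{r+1}$. In the same way,
\[
\{x'\in\hat X_A\mid x+z_i-x'\in S_{r-1}\}
\]
has a unique component $\Phi_i$ through $x$, of dimension $n+1-a_r$. We have $\Phi_i\subset\Phi$, which gives $a_{r+1}\leq a_r$.

Assume $a_{r+1}=a_r$. Then $\Phi=\Phi_i$ for every $i$. Hence, for every $i$, the field of definition of $\Phi$ is algebraic over $\kk(x,y_j:j\neq i)$. Since the points are independent, it is algebraic over $\kk(x)$. Let $x'$ be a generic point of $\Phi$ over $\kk(x,y_1,\dots,y_r)$. Then $z_1$ is a generic point of $S_{r-1}$ over $\kk(x,x')$, and $z_1+(x-x')\in S_{r-1}$. So translation by $x-x'$ preserves $S_{r-1}$.

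Let $B$ be the subset given by Lemma~\ref{lem:vertex} for $S_{r-1}$. We have shown that $\Phi$ lies in the fiber of $\hat X_A\to\hat X_B$ through $x$. Thus $\rho(B)\leq a_r$. By Lemma~\ref{lem:vertex},
\[
s_j=\#(A\setminus B)+s_j(B)\qquad(j\geq r-1).
\]
The differences $s_j(B)-s_{j-1}(B)$ are non-increasing, by the first assertion applied to $B$. They equal $\rho(B)$ for $j=1$, and $a_{r+1}\geq\rho(B)$ for $j=r+1$. Hence $s_j(B)=j\rho(B)$ for all $j\leq r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
(1) Call an integer $j\geq0$ \emph{stationary} if $j=0$ or $a_j=a_{j+1}$. All large integers are stationary. For stationary $j\geq1$, Lemma~\ref{lem:stationary} gives an affine function $\ell_j\geq h_A$ such that $\ell_j(i)=s_i$ for $i=j-1,j,j+1$. Since $s_i\leq h_A(i)$, we have $s_i=h_A(i)$ for these $i$. For $j=0$, the function $\ell_0(\lambda):=(n+1)\lambda$ has the same properties for $i=0,1$.

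Suppose $s_r<h_A(r)$. Let $\alpha<r<\beta$ be the nearest stationary integers on either side of $r$. Then $\alpha+2\leq r\leq\beta-2$, and
\begin{equation}\label{eq:strict}
n+1\geq a_{\alpha+1}>a_{\alpha+2}>\dots>a_\beta\geq0 .
\end{equation}
In particular, $a_{r-1}>a_r>a_{r+1}>a_{r+2}$. So $2\leq a_r\leq n$, and the value $a_r$ occurs only once in the sequence. Hence there are at most $n-1$ such $r$.

By concavity, $h_A=\ell_\alpha$ on $[\alpha,\alpha+1]$ and $h_A=\ell_\beta$ on $[\beta-1,\beta]$. The slopes $a_{\alpha+1}$ and $a_\beta$ are different, so $h_A$ has a break point in $[\alpha+1,\beta-1]$. This interval contains $r$ in its interior, and its length is at most $n$ by \eqref{eq:strict}. So the break point is at distance less than $n$ from $r$.

Put $p:=a_{\alpha+1}-a_r$ and $q:=a_{r+1}-a_\beta$. Then $p+q\leq n$, and \eqref{eq:strict} gives
\begin{align*}
\ell_\alpha(r)-s_r&=\sum_{i=\alpha+2}^{r}(a_{\alpha+1}-a_i)\leq\binom{p+1}{2},\\
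\ell_\beta(r)-s_r&=\sum_{i=r+1}^{\beta-1}(a_i-a_\beta)\leq\binom{q+1}{2}.
\end{align*}
Both numbers are upper bounds for $h_A(r)-s_r$. This proves the error estimate.

(2) For $r=1$ we have $s_1=h_A(1)$. Let $r\geq2$, and take $B$ as in Lemma~\ref{lem:vertex}. If $B\neq\emptyset$, Theorem~\ref{thm:main} gives
\[
s_r(B)\geq\frac{r+1}{2}\bigl(\rho(B)-1\bigr)+r\geq\frac{r+1}{2}\,\rho(B).
\]
The resulting inequality $s_r(B)\geq(r+1)\rho(B)/2$ also holds for $B=\emptyset$. Hence
\[
s_r=\#(A\setminus B)+s_r(B)\geq h_A\bigl((r+1)/2\bigr).\qedhere
\]
\end{proof}

Finally, away from the break points, the general fiber of the Gauss map of $\sigma_r(X_A)$ is determined by that of a toric variety, and so it can be computed by \cite[Theorem~1.1]{FI1}. The use of the growth of $t_j$ in the proof follows A.~Casarotti and M.~Mella \cite{CM}.

\begin{cor}\label{cor:fiber}
Assume that $\chara\kk=0$, that $\sigma_r(X_A)\neq\PP^N$, and that $h_A$ has no break point in the open interval $(r-n,\,r+2n)$. Let $B\subset A$ attain the minimum defining $h_A(r)$. Then the closure of a general fiber of the Gauss map of $\sigma_r(X_A)$ is the linear span of the coordinate subspace indexed by $A\setminus B$ and of $r$ general fibers of the Gauss map of $X_B$.
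\end{cor}

\begin{proof}
The set $B$ also attains the minimum defining $h_A(r+n)$. By Theorem~\ref{thm:formula}(1), both relations in \eqref{eq:upper} are equalities for $r$ and for $r+n$. Thus $S_r=\kk^{A\setminus B}\times S_r(B)$, and the tangent spaces of $\hat X_B$ at generic points $x_1,\dots,x_{r+n}$ are linearly independent.

We now use the notation of Section~\ref{sec:prelim} for $B$ and these $r+n$ points. For $J\subset\{2,\dots,r+n\}$, put
\[
D'_J:=\Bigl\{f\in W_K\Bigm| x_1fW_K\subset x_1W_K+\sum_{j\in J}x_jW_K\Bigr\}.
\]
By Lemma~\ref{lem:C}(b), this space has dimension $t_{\#J+1}+1$, where $t_j$ refers to $X_B$. By independence, $D'_J\cap D'_{J'}=D'_{J\cap J'}$. As in Lemma~\ref{lem:lattice}, the non-decreasing sequence $t_1,\dots,t_{r+n}$ is therefore convex.

If $t_r>t_1$, convexity gives $t_{r+n}\geq t_r+n>n$, which is impossible. Hence $t_r=t_1$. The component through $x_i$ of the tangential contact locus of $x_1,\dots,x_r$ contains the fiber of the Gauss map of $X_B$ through $x_i$ and has the same dimension, so the two coincide. As in the proof of Lemma~\ref{lem:quadric}, the closure of the fiber of the Gauss map of $\sigma_r(X_B)$ is the join of these $r$ components. The corollary follows.
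\end{proof}

\end{document}
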